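\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand\RR{\mathbb R}
\newcommand\fg{\mathfrak g}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\id{\mathrm{id}}
\newcommand\dd{\mathsf d}

\begin{document}

\title{The Mean Field Limit for a Rigid Body in an Ideal Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from Newton's laws, on arbitrary time intervals, the kinetic equations for a rigid body colliding elastically with a collisionless gas. The dimension is arbitrary, and the body may rotate, have edges and be non-convex. The initial density of the gas is only assumed to lie below a Maxwellian. We prove that the trajectories of the body are relatively compact as the mass of the gas particles tends to zero, and that every limit solves the kinetic equations, with all recollisions included. For convex bodies we prove the converse, so that the kinetic solutions are exactly the Newtonian limits. We also show that the kinetic equations have a unique global solution for generic initial densities in the sense of Baire. As an application, the power law relaxation found by Caprino, Marchioro and Pulvirenti is transferred to the particle system.
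\end{abstract}

\maketitle

\section{Introduction}

The simplest mechanical model of friction is a rigid body moving through a gas of point particles which collide with it, but not with one another. When the particles are light and numerous, they are usually replaced by a density which solves the free transport equation, is reflected at the surface of the body, and exerts a pressure on it. Caprino, Marchioro and Pulvirenti \cite{CMP} discovered that this kinetic model has a long memory. Because particles can hit the body repeatedly, a disk pulled by a constant force in dimension $d$ approaches its terminal velocity like $t^{-d-2}$. Their analysis was extended to other forces \cite{CCM}, to convex and concave bodies \cite{Cavallaro,SR}, to other reflection laws \cite{ACMP,CS}, and to a half space \cite{Koike}. See the monograph \cite{BCM}, and the introduction of \cite{CDL} for a recent review.

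These works start from the kinetic model. The passage from the particle system to this model is argued formally, as in \cite[Section 2]{SR}, and to our knowledge it has remained unproved in dimension $d\ge2$. The classical mean field theory of Braun and Hepp \cite{BH} and Dobrushin \cite{Dobrushin} requires Lipschitz forces. Here the state of a particle depends discontinuously on the path of the body, and its number of collisions admits no uniform bound. The Brownian limits of \cite{Holley,DGL,BGSR} do involve hard collisions, but in scalings where the body is much slower than the particles and recollisions disappear in the limit. In the recent mean field limit of Castorrini \cite{Castorrini}, the obstacles are fixed and the particles are coupled through a thermostat.

We solve the derivation problem for all times. Theorem \ref{th:main} shows that, whenever the initial empirical measures converge, the Newtonian trajectories approach the set of solutions of the kinetic model. Theorem \ref{th:generic} shows that this set is a single point for a generic initial density. Theorem \ref{th:converse} shows that, for a convex body, each kinetic solution is a limit of Newtonian trajectories, so that the set cannot be replaced by a smaller one. We do not prove uniqueness for a prescribed density such as the Maxwellian, and we obtain no rate of convergence. Uniqueness is not needed to transfer the estimates of \cite{CMP} to the particle system, since they hold for every solution.

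The closest earlier result is that of Chernov, Lebowitz and Sinai \cite{CLS}. They derive deterministic equations for a flat piston, in a different scaling where the piston is much lighter than the gas. Their dynamics is one-dimensional, their gas contains neither slow nor fast particles, and their time interval is so short that each particle hits the piston at most twice. In the mean field scaling we need none of these restrictions.

Our proof estimates the total impulse delivered by a particle instead of counting its collisions. This impulse is controlled by the initial energy of the particle as soon as the velocity of the body is bounded, however fast that velocity oscillates. The velocity of the body therefore has uniformly bounded variation. This turns out to be enough regularity for almost every particle trajectory to be stable. Several of the tools are classical. Testing the equation of motion against a transversal vector field is a standard device in impact mechanics, see \cite{Schatzman}. Singular trajectories are discarded by the flux argument of billiard theory \cite{Alexander,CFS}. Almost everywhere continuity of characteristics is combined with a fixed point theorem in the existence proofs of \cite{CMP,Koike}. The category argument for uniqueness goes back to Orlicz, see \cite{LY}.

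We now describe the particle system. The body occupies the set $g(t)B$, where $B\subset\RR^d$ is compact and $g(t)$ belongs to a closed connected group $G$ of rigid motions. For example, $G$ may consist of all orientation preserving rigid motions, or of the translations along an axis. We write $R_g$ for the linear part of $g$. The Lie algebra $\fg$ consists of vector fields $\xi(y)=V+\Omega y$ with $\Omega$ skew-symmetric, and $\dot g=g\xi$ means that the point $gy$ has velocity $R_g\xi(y)$. The kinetic energy of the body is $\frac12\|\xi\|^2$ for a scalar product $\langle\cdot,\cdot\rangle$ on $\fg$. For a mass distribution $m$, one has $\|\xi\|^2=\int|\xi(y)|^2m(dy)$. The gas consists of finitely many particles of mass $\eps$. Between collisions,
\begin{equation}\label{fo:free}
\dot g=g\xi,\qquad \dot\xi=b(g,\xi),\qquad \dot x_i=v_i,\qquad \dot v_i=0.
\end{equation}
The first two equations are the Newton--Euler equations in an external potential $U(g)$, and they conserve $\frac12\|\xi\|^2+U(g)$.

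Let $n(y)$ be the outward unit normal of $B$. Define $\omega(y)\in\fg$ and the speed of approach $w$ by
$$
\langle\omega(y),\xi\rangle=\xi(y)\cdot n(y),\qquad w(g,\xi,y,v)=\xi(y)\cdot n(y)-v\cdot R_gn(y).
$$
A particle which reaches the point $gy$, $y\in\partial B$, with $w>0$ undergoes the elastic collision
\begin{equation}\label{fo:collision}
v'=v+\lambda R_gn(y),\qquad \xi'=\xi-\eps\lambda\omega(y),\qquad \lambda=\frac{2w(g,\xi,y,v)}{1+\eps\|\omega(y)\|^2}.
\end{equation}
We call $\lambda$ the impulse. We study the limit $\eps\to0$ when the empirical measure $\mu_t=\eps\sum_i\delta_{(x_i(t),v_i(t))}$ converges at time $0$.

Section \ref{se:prelim} formulates the limiting problem, and Section \ref{se:general} proves convergence to it. Generic uniqueness is established in Section \ref{se:generic}, and the converse for convex bodies in Section \ref{se:convex}. Section \ref{se:example} treats the example of \cite{CMP}. The estimates on a single particle are used throughout but do not depend on the other results, and we collect them in Section \ref{se:particle}. An appendix recalls why the finite system is well defined for almost every initial state.

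\section{Preliminaries}\label{se:prelim}

\subsection{Formal derivation of the kinetic model}
As $\eps\to0$, the rule \eqref{fo:collision} becomes the specular reflection $v'=v+2wR_gn(y)$. If the gas has density $f_t(x,v)$, mass hits a surface element at the rate $w_+f_t\,dv\,dS$. One therefore expects that $\partial_tf_t+v\cdot\nabla_xf_t=0$ outside the body, with specular reflection at its surface, and that
\begin{equation}\label{fo:kinetic}
\dot\xi=b(g,\xi)+F(t),\qquad F(t)=-2\int_{\partial B}\int_{\RR^d}w_+^2\,f_t(g(t)y,v)\,\omega(y)\,dv\,dS(y).
\end{equation}
As in \cite{CMP}, the transport equation is understood to mean that $f_t$ is constant along reflected trajectories.

\subsection{Assumptions and Newtonian motions}
We give $G$ the left-invariant Riemannian metric defined by $\|\cdot\|$. It is complete, and we denote its distance by $\dist$. The following assumptions are in force throughout.

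\smallskip
\noindent(\textbf{A1}) The set $B$ is the closure of a bounded open set with Lipschitz boundary. There is a closed set $\Sigma\subset\partial B$ of zero surface measure such that $\partial B$ is of class $C^2$ near every point of $\partial B\setminus\Sigma$.

\noindent(\textbf{A2}) The potential $U$ is smooth, and $\|dU(g)\|\le C(1+\dist(g,\id))$.

\noindent(\textbf{A3}) The initial density belongs to the set $\cD$ of measurable functions $f$ on $\RR^{2d}$ which vanish for $x\in B$ and satisfy $0\le f(x,v)\le\rho e^{-\beta|v|^2}$.

\smallskip
The constants $\rho,\beta>0$ and the limiting initial state $(\id,\xi_0)$ of the body are arbitrary and fixed. The density $f$ may have infinite mass.

A \emph{motion} is a solution of \eqref{fo:free}--\eqref{fo:collision} in which the particles start outside the body and there are finitely many contacts in each bounded time interval. Each contact must involve one particle, at a point with $y\notin\Sigma$ and $w>0$. Velocities are taken right-continuous. Almost every initial state generates a motion, by Proposition \ref{pr:finite}. With $\bar\xi=(\xi+\xi')/2$, the formula for $\lambda$ in \eqref{fo:collision} is equivalent to the first of the identities
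\begin{equation}\label{fo:mid}
\lambda=2w(g,\bar\xi,y,v),\qquad |v'|^2-|v|^2=2\lambda\langle\omega(y),\bar\xi\rangle,
\end{equation}
and the second identity follows from the first.

For integers $r\ge1$, let $\cC_r=\{(x,v):|x|\le r(1+|v|)\}$. If the body stays in the ball $\{|x|\le r\}$ up to a time $T\le r$, only particles starting in $\cC_r$ can touch it by that time. We compare initial data by means of
$$
\dd(\mu,f)=\sum_{r\ge1}2^{-r}\min\Big\{1,\ \sup_\varphi\int_{\cC_r}(1+|v|^2)\,\varphi\,(d\mu-f\,dz)\Big\},
$$
where $z=(x,v)$ and the supremum is over $1$-Lipschitz functions with $|\varphi|\le1$. Thus $\dd(\mu^k,f)\to0$ means that, on each $\cC_r$, the finite measures $(1+|v|^2)\mu^k$ converge weakly to $(1+|v|^2)f\,dz$.

\subsection{Precise formulation of the kinetic problem}
A \emph{path} on $[0,T]$ is a pair $(g,\xi)$ with $\dot g=g\xi$ and $g(0)=\id$, where $\xi$ is bounded and is continuous at each time outside a countable set $D$. We take $D=\emptyset$ when $\xi$ is known to be continuous. A \emph{test particle} moves freely outside $g(t)B$ and is reflected with impulse $\lambda=2w$, without affecting the path.

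The initial state $z\in(\RR^d\setminus B)\times\RR^d$ of a test particle is \emph{regular} if its trajectory reaches time $T$ after finitely many contacts, all with $t\in(0,T)\setminus D$, $y\notin\Sigma$ and $w>0$. We then write $t_j(z)$, $y_j(z)$ and $\lambda_j(z)$ for the times, points and impulses of its collisions, and $\Phi_t(z)$ for its state at time $t$. By Lemma \ref{le:flux}, almost every $z$ is regular and $\Phi_t$ preserves Lebesgue measure. For $f\in\cD$, let $f_t$ be the density of the image of $f\,dz$ under $\Phi_t$, and set
$$
I_t[\xi,f]=\int f(z)\sum_{t_j(z)\le t}\lambda_j(z)\,\omega(y_j(z))\,dz.
$$

\begin{definition}
A kinetic solution on $[0,T]$ with datum $f\in\cD$ is a path with continuous $\xi$ such that
\begin{equation}\label{fo:solution}
\xi(t)=\xi_0+\int_0^tb(g(s),\xi(s))\,ds-I_t[\xi,f],\qquad 0\le t\le T.
\end{equation}
A global solution is a pair defined on $[0,\infty)$ which is a solution on every $[0,T]$.
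\end{definition}

Lemma \ref{le:flux} gives $I_t[\xi,f]=-\int_0^tF(s)\,ds$, so \eqref{fo:solution} is the integrated form of \eqref{fo:kinetic}. The same lemma gives, for every interval $J\subset[0,T]$,
\begin{equation}\label{fo:interval}
\int f(z)\sum_{t_j(z)\in J}(1+\lambda_j(z))\,dz\le C|J|.
\end{equation}
Here $C$ is uniform over $f\in\cD$ and over paths with a given bound on $\|\xi\|$. In particular $F$ is bounded, and the velocity $\xi$ of a kinetic solution is Lipschitz.

\section{The Mean Field Limit: The General Case}\label{se:general}

Although the gas may have infinite energy, only a finite amount of it reaches the body in finite time. This gives an a priori bound.

\begin{lemma}\label{le:apriori}
For every $T$ there is a constant $K$ such that $\|\xi\|\le K$ for every kinetic solution on an interval $[0,T']\subset[0,T]$ with datum in $\cD$.
\end{lemma}

\begin{proof}
By the flux formula \eqref{fo:flux} and the identity $|v'|^2-|v|^2=2\lambda\langle\omega,\xi\rangle$,
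$$
\int_0^t\langle F,\xi\rangle\,ds=-\frac12\int f(z)\big(|v(t)|^2-|v(0)|^2\big)dz\le\frac12\int_{\{t_1(z)\le t\}}|v|^2f(z)\,dz.
$$
A particle arrives at its first collision with its initial velocity. Applying \eqref{fo:flux} to first collisions, we bound the last integral by
$$
\int_0^t\int_{\partial B}\int_{\RR^d}\rho|v|^2e^{-\beta|v|^2}\big(|v|+C\|\xi(s)\|\big)\,dv\,dS\,ds\le C\int_0^t(1+\|\xi(s)\|)\,ds.
$$
Moreover $\langle b,\xi\rangle\le C(1+\dist(g,\id))\|\xi\|$ by (A2), and $\dist(g(t),\id)\le\int_0^t\|\xi\|\,ds$. Hence $e(t)=\sup_{s\le t}\|\xi(s)\|^2$ satisfies $e(t)\le C+C\int_0^te(s)\,ds$, and Gronwall's inequality applies.
\end{proof}

The main theorem is deterministic. It requires no independence of the particles and no information on their configuration at small scales.

\begin{theorem}\label{th:main}
Let $T>0$ and $f\in\cD$. Consider motions $(g^k,\xi^k,\mu^k)$ on $[0,T]$, with particle masses $\eps_k\to0$, such that
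\begin{equation}\label{fo:initial}
(g^k(0),\xi^k(0))\to(\id,\xi_0),\qquad \dd(\mu^k_0,f)\to0.
\end{equation}
Then every subsequence has a further subsequence along which $(g^k,\xi^k)$ converges uniformly to a kinetic solution with datum $f$. Along it, $\int\varphi\,d\mu_t^k\to\int\varphi f_t\,dz$ for all $t\in[0,T]$ and $\varphi\in C_c(\RR^{2d})$.
\end{theorem}

\begin{proof}
In the first two steps we assume that all the $g^k(t)$ lie in a fixed bounded set. We choose $r\ge T$ so that the bodies stay in $\{|x|\le r\}$.

\emph{Step 1: compactness.} Let $\mathcal E^k(t)$ be the sum of $\|\xi^k(t)\|^2$ and of $\eps_k|v_i(t)|^2$ over the particles which start in $\cC_r$. It is unchanged by collisions, and between collisions $\sqrt{\mathcal E^k}$ changes at a rate at most $\|dU(g^k)\|$. Since $\mathcal E^k(0)$ is bounded by \eqref{fo:initial}, we get
\begin{equation}\label{fo:speed}
\sup_k\sup_{t\le T}\|\xi^k(t)\|\le C.
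\end{equation}
Denote by $t_j^k(z),y_j^k(z),\lambda_j^k(z)$ the collisions of the particle which starts at $z$ in the $k$-th motion, and set
$$
I^k_t=\int\sum_{t_j^k\le t}\lambda_j^k\,\omega(y_j^k)\,d\mu_0^k,\qquad \Theta^k_t=\int\sum_{t_j^k\le t}\lambda_j^k\,d\mu_0^k.
$$
Summing \eqref{fo:collision} over all collisions gives
\begin{equation}\label{fo:balance}
\xi^k(t)=\xi^k(0)+\int_0^tb(g^k,\xi^k)\,ds-I^k_t,
\end{equation}
and therefore
\begin{equation}\label{fo:bv}
\|\xi^k(t)-\xi^k(s)\|\le C\big(|t-s|+|\Theta^k_t-\Theta^k_s|\big).
\end{equation}
By \eqref{fo:mid} and \eqref{fo:speed}, Lemma \ref{le:impulse} applies to each particle. It yields
\begin{equation}\label{fo:dominate}
\sum_j\lambda_j^k(z)\le C(1+|v|^2)\mathbf 1_{\cC_r}(z).
\end{equation}
Thus $\Theta^k_T$ is bounded, and the $\xi^k$ have uniformly bounded variation.

By the theorems of Helly and Arzel\`a--Ascoli, we can pass to a subsequence such that $\xi^k\to\xi$ and $\Theta^k\to\Theta$ at every point, and $g^k\to g$ uniformly. Let $D$ be the countable set of discontinuities of the nondecreasing function $\Theta$. By \eqref{fo:bv}, $(g,\xi)$ is a path, and
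\begin{equation}\label{fo:local}
\lim_{h\to0}\limsup_{k\to\infty}\sup_{|s-t|\le h}\|\xi^k(s)-\xi(t)\|=0\qquad\text{for every }t\notin D.
\end{equation}

\emph{Step 2: identification of the limit.} Fix $t\in[0,T]$. By Lemma \ref{le:flux}, almost every $z$ is regular for $(g,\xi)$ and has no collision at time $t$. For such a $z$, and any atoms $z_k$ of $\mu_0^k$ converging to $z$, Lemma \ref{le:stability} gives
$$
\sum_{t_j^k(z_k)\le t}\lambda_j^k(z_k)\,\omega(y_j^k(z_k))\longrightarrow\sum_{t_j(z)\le t}\lambda_j(z)\,\omega(y_j(z)).
$$
After division by $1+|v|^2$, these sums are uniformly bounded by \eqref{fo:dominate}. The extended continuous mapping theorem, applied to the weakly convergent measures $(1+|v|^2)\mathbf 1_{\cC_r}\mu_0^k$, shows that $I^k_t\to I_t[\xi,f]$. In the same way,
$$
\Theta_t=\int f(z)\sum_{t_j(z)\le t}\lambda_j(z)\,dz.
$$
By \eqref{fo:interval}, $\Theta$ is Lipschitz. Monotone functions which converge pointwise to a continuous function converge uniformly. It follows from \eqref{fo:bv} that $\xi$ is continuous and that $\xi^k\to\xi$ uniformly. Passing to the limit in \eqref{fo:balance} gives \eqref{fo:solution}.

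If $\varphi\in C_c(\RR^{2d})$, the particles lying in its support at time $t$ start in a fixed set $\cC_{r'}$. The same argument then gives $\int\varphi\,d\mu^k_t\to\int\varphi(\Phi_t(z))f(z)\,dz$.

\emph{Step 3: confinement.} Let $K$ be given by Lemma \ref{le:apriori}, and let $\tau_k$ be the first time at which $\dist(g^k,\id)\ge KT+1$. Suppose that $\tau_k\le T$ along a subsequence, with $\tau_k\to\tau$. The bound \eqref{fo:speed} holds up to time $\tau_k$, so $\tau>0$. For $T'<\tau$, Steps 1 and 2 apply on $[0,T']$. Along a further subsequence they give $\dist(g^k(T'),\id)\le KT+o(1)$. Hence $1\le C(\tau-T')$, with $C$ independent of $T'$. This is false for $T'$ close to $\tau$. The assumption made in the first two steps is therefore satisfied.
\end{proof}

If the motions are defined on $[0,\infty)$, a diagonal argument gives a subsequence which converges locally uniformly to a global solution.

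We now turn to random data. Let the initial state of the body have a density on $G\times\fg$ whose support shrinks to $(\id,\xi_0)$ as $\eps\to0$. Given this state, let the particles form a Poisson process of intensity $f^\eps/\eps$, where
$$
f^\eps=f\,\mathbf 1_{\{|x|\le L_\eps,\ x\notin g(0)B\}}
$$
and $L_\eps\to\infty$ at any speed. By Proposition \ref{pr:finite}, the motion $(g^\eps,\xi^\eps,\mu^\eps)$ almost surely exists for all times.

\begin{corollary}\label{co:random}
Let $f\in\cD$ and $T,\delta>0$. There is $c>0$ such that, for all small $\eps$, with probability at least $1-e^{-c/\eps}$ some global solution $(g,\xi)$ with datum $f$ satisfies
$$
\sup_{t\le T}\big(\dist(g^\eps(t),g(t))+\|\xi^\eps(t)-\xi(t)\|\big)\le\delta.
$$
In particular, a global solution exists for every $f\in\cD$.
\end{corollary}

\begin{proof}
There is $\eta>0$ such that the conclusion holds for every global motion for which $\eps$, $\dd(\mu_0,f)$ and the initial error of the body are less than $\eta$. Otherwise a sequence of counterexamples would contradict Theorem \ref{th:main} and the diagonal argument.

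By the definition of the weak topology, $\dd(\mu_0,f)<\eta$ follows from finitely many inequalities $|\int\varphi\,(d\mu_0-f\,dz)|<\eta'$, in each of which $|\varphi|\le(1+|v|^2)\mathbf 1_{\cC_r}$ for some $r$. For such a $\varphi$, we have $\int\varphi(f^\eps-f)\,dz\to0$, uniformly over the possible initial states of the body. Conditionally on that state, for $|\theta|\le\beta/2$,
$$
\log\mathbb E\exp\Big(\frac\theta\eps\int\varphi\,(d\mu^\eps_0-f^\eps dz)\Big)=\frac1\eps\int(e^{\theta\varphi}-1-\theta\varphi)f^\eps\,dz\le\frac{C\theta^2}\eps.
$$
Chebyshev's inequality with a small $\theta$ of either sign completes the proof.
\end{proof}

\section{Generic Uniqueness for the Kinetic Problem}\label{se:generic}

We equip $\cD$ with the complete metric $\min\{1,\|f-f'\|_{L^1}\}$. We first record a continuity property.

\begin{lemma}\label{le:continuity}
Let $\xi^k\to\xi$ in $C([0,T];\fg)$ and $f_k\to f$ in $\cD$. Then $I_t[\xi^k,f_k]\to I_t[\xi,f]$ uniformly in $t$. Consequently, any sequence of kinetic solutions with data $f_k$ has a subsequence which converges uniformly to a kinetic solution with datum $f$.
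\end{lemma}

\begin{proof}
For fixed $t$, the sums in the definition of $I_t$ converge for almost every $z$, by Lemmas \ref{le:flux} and \ref{le:stability}. By Lemma \ref{le:impulse}, they are bounded by $C(1+|v|^2)\mathbf 1_{\cC_r}$ for some $r$. Dominated convergence and (A3) give convergence for each $t$, and \eqref{fo:interval} makes it uniform. The velocities of kinetic solutions are uniformly bounded and uniformly Lipschitz, by Lemma \ref{le:apriori} and \eqref{fo:interval}. This gives the last claim.
\end{proof}

A solution is unique if its gas stays away from the singular trajectories.

\begin{proposition}\label{pr:unique}
Let $(g,\xi)$ be a kinetic solution on $[0,T]$ with datum $f$, whose body stays in $\{|x|\le r-1\}$ for some $r\ge T$. Assume that $f$ vanishes on $\cC_r\setminus A$, where $A$ is a compact set of states which are regular for $(g,\xi)$. Then $(g,\xi)$ is the only kinetic solution on $[0,T]$ with datum $f$.
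\end{proposition}

\begin{proof}
Let $(\tilde g,\tilde\xi)$ be a solution which agrees with $(g,\xi)$ on $[0,t_0]$, where $0\le t_0<T$. It suffices to prove that they agree on $J=[t_0,t_0+h]$ for some $h>0$. For small $h$ both bodies stay in $\{|x|\le r\}$ up to time $t_0+h$, so only initial states in $A$ matter. The constants below do not depend on $h$.

Let $\phi$ be the signed distance to $\partial B$, positive outside $B$. It is $C^2$ near $\partial B\setminus\Sigma$, and we extend $n$, $\omega$ and $w$ to this neighborhood by setting $n=\nabla\phi$. By Lemma \ref{le:stability}, the set
$$
W=\{(x(t_0),v(t_0\pm)):z\in A\}
$$
is compact. Its points on the surface of the body have $y\notin\Sigma$ and $w\ne0$. Hence there is $\kappa>0$ such that each $(x,v)\in W$, with $y=g(t_0)^{-1}x$, satisfies one of the following:
\begin{enumerate}
\item $\phi(y)\ge\kappa$;
\item $|w(g(t_0),\xi(t_0),y,v)|\ge\kappa$, and the $C^2$ norm of $\phi$ on the ball of radius $\kappa$ around $y$ is at most $1/\kappa$.
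\end{enumerate}
For small $h$, a particle in case (1), or in case (2) with $w\le-\kappa$, meets neither body during $(t_0,t_0+h]$. For the remaining particles set
$$
\psi(s)=\phi\big(g(s)^{-1}(x+(s-t_0)v)\big),
$$
and define $\tilde\psi$ in the same way from $\tilde g$. For small $h$, both functions have derivative at most $-\kappa/2$ on $J$. After a reflection, the particle recedes from the body for the rest of $J$. It thus has at most one collision in each system, at the zero $s$ of $\psi$ or the zero $\tilde s$ of $\tilde\psi$.

Let $\delta=\sup_J\|\xi-\tilde\xi\|$. On $J$ we have $\dist(g,\tilde g)\le Ch\delta$, hence $|\psi-\tilde\psi|\le Ch\delta$. Fix $t\in J$, and consider the contributions to $I_t[\xi,f]-I_t[\tilde\xi,f]$.

If a particle collides during $(t_0,t]$ in both systems, then $|s-\tilde s|\le Ch\delta$. Since $\xi$ is Lipschitz, the two values of $\lambda\omega(y)$ differ by at most $C\delta$. By \eqref{fo:interval} these particles have mass at most $Ch$, so they contribute at most $Ch\delta$.

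If a particle collides during $(t_0,t]$ in the first system only, then $\tilde\psi(t)>0$. Thus $\psi(t)\ge-Ch\delta$, and $s\in[t-Ch\delta,t]$. By \eqref{fo:interval}, these particles also contribute at most $Ch\delta$. The same holds with the two systems exchanged.

The integrals of $b$ differ by at most $Ch\delta$ as well. Subtracting the two equations \eqref{fo:solution} gives $\delta\le Ch\delta$, so $\delta=0$ when $h$ is small.
\end{proof}

We would like to reach this situation by deleting a small part of the gas. The deletion changes the path of the body, and with it the set which has to be deleted. We therefore find the path and the deleted set together.

\begin{proposition}\label{pr:dense}
For all $f\in\cD$ and $T,\eta>0$, there is $f'\in\cD$ with $\|f-f'\|_{L^1}\le\eta$ for which the kinetic problem on $[0,T]$ has exactly one solution.
\end{proposition}

\begin{proof}
Let $K$ be given by Lemma \ref{le:apriori}. Let $L$ bound $\|b\|+\|F\|$ for all paths with $\|\xi\|\le K+1$ and all data in $\cD$. The set $\cK$ of $L$-Lipschitz functions $\xi:[0,T]\to\fg$ with $\|\xi\|\le K+1$ is convex, and compact in the uniform norm. Each $\xi\in\cK$ determines a path. Choose $r\ge T$ such that all the corresponding bodies stay in $\{|x|\le r-1\}$.

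For each $\xi\in\cK$, choose a compact set $A_\xi\subset\cC_r$ of regular states with $\int_{\cC_r\setminus A_\xi}f\,dz\le\eta$. By Lemma \ref{le:stability} and the compactness of $A_\xi$, all its states remain regular for all paths in a neighborhood of $\xi$. Cover $\cK$ by finitely many of these neighborhoods. Let $A_i$ be the corresponding compact sets, and let $(\theta_i)$ be a continuous partition of unity subordinate to the cover. Define
$$
f_\xi=f\Big(\mathbf 1_{\RR^{2d}\setminus\cC_r}+\sum_i\theta_i(\xi)\mathbf 1_{A_i}\Big).
$$
The map $\xi\mapsto f_\xi$ is continuous from $\cK$ to $\cD$, and $\|f-f_\xi\|_{L^1}\le\eta$.

Let $P$ be the nearest point projection of $\fg$ onto the closed ball of radius $K+1$. The map which sends $\xi$ to
$$
t\longmapsto P\Big(\xi_0+\int_0^tb(g,\xi)\,ds-I_t[\xi,f_\xi]\Big)
$$
takes $\cK$ into itself, and is continuous by Lemma \ref{le:continuity}. Schauder's theorem gives a fixed point $\xi$. Until the argument of $P$ first has norm $K+1$, this fixed point is a kinetic solution with datum $f'=f_\xi$, and so has norm at most $K$. Hence the norm $K+1$ is never reached, and we have a solution on $[0,T]$.

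Within $\cC_r$, the datum $f'$ vanishes outside the union of those $A_i$ for which $\theta_i(\xi)>0$. This union is a compact set of regular states, so Proposition \ref{pr:unique} applies.
\end{proof}

\begin{theorem}\label{th:generic}
There is a dense $G_\delta$ subset of $\cD$ such that, for every $f$ in it, the kinetic problem has exactly one global solution. For such an $f$, every sequence of global motions satisfying \eqref{fo:initial} with $\eps_k\to0$ converges to this solution, locally uniformly in time.
\end{theorem}

\begin{proof}
For integers $T,m\ge1$, let $O_{T,m}$ be the set of data for which the solutions on $[0,T]$ form a set of diameter less than $1/m$, in the uniform norm of $\xi$. Its complement is closed by Lemma \ref{le:continuity}, and $O_{T,m}$ is dense by Proposition \ref{pr:dense}. By Baire's theorem, $\bigcap_{T,m}O_{T,m}$ is a dense $G_\delta$. Data in this set have at most one global solution. Existence follows from Corollary \ref{co:random}, and convergence from Theorem \ref{th:main}.
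\end{proof}

\begin{remark}
The data of Proposition \ref{pr:dense} vanish near the singular trajectories, but generic data do not. For a bounded set $Q\subset(\RR^d\setminus B)\times\RR^d$, the data which vanish on a subset of $Q$ of measure at least $1/m$ form a closed set with empty interior. A generic $f$ is therefore positive almost everywhere outside the body.
\end{remark}

\section{The Mean Field Limit: The Convex Case}\label{se:convex}

We now show that Theorem \ref{th:main} describes the set of limits exactly. The proof uses an auxiliary force, which is later replaced by a small number of additional particles.

Let $a\in L^\infty(0,T;\fg)$. The \emph{forced problem} is \eqref{fo:solution} with $\int_0^ta\,ds$ added to the right-hand side. In a \emph{forced motion}, $\xi$ receives finitely many prescribed jumps, at times without collisions. Suppose that along a sequence of forced motions the sum of the jumps up to time $t$ converges to $\int_0^ta\,ds$, and the sum of their norms converges to a Lipschitz function of $t$. Then Lemma \ref{le:apriori}, Theorem \ref{th:main} and Proposition \ref{pr:unique} hold for the forced problem, with the following changes in the proofs. In Lemma \ref{le:apriori}, the force adds $C\int_0^t\|\xi\|\,ds$ to the energy estimate. In Theorem \ref{th:main}, the jumps increase $\sqrt{\mathcal E^k}$ by at most the sum of their norms; they are added to \eqref{fo:balance}, and their norms to $\Theta^k$. In Proposition \ref{pr:unique}, the force cancels when the two equations are subtracted.

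\begin{theorem}\label{th:converse}
Assume that $B$ is convex. Every kinetic solution on $[0,T]$ with datum $f\in\cD$ is the uniform limit of a sequence of motions satisfying \eqref{fo:initial} with $\eps_k\to0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the available impulses.} Let $H\subset\fg$ be the linear span of the vectors $\omega(y)$, $y\in\partial B\setminus\Sigma$. We claim that the convex cone they generate is all of $H$. Otherwise some nonzero $\zeta\in H$ satisfies $\langle\zeta,\omega(y)\rangle\ge0$ for all these $y$. Since
$$
\int_{\partial B}\langle\zeta,\omega\rangle\,dS=\int_B\operatorname{div}\zeta\,dy=0,
$$
continuity gives $\langle\zeta,\omega\rangle=0$ on $\partial B\setminus\Sigma$. Then $\zeta$ is orthogonal to $H$, a contradiction.

Apply the claim to the vectors of a basis of $H$ and to their opposites. We obtain points $p_1,\dots,p_m\in\partial B\setminus\Sigma$ such that every $a\in H$ can be written as $a=-\sum_i\alpha_i\,\omega(p_i)$, where $\alpha_i$ depends continuously on $a$ and $0\le\alpha_i\le C\|a\|$.

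\emph{Step 2: a forced problem with a unique solution.} Let $(g,\xi)$ be the given solution, and let $r$ be as in Proposition \ref{pr:unique}. Given $\eta>0$, choose a compact set $A\subset\cC_r$ of regular states with $\int_{\cC_r\setminus A}(1+|v|^2)f\,dz\le\eta$. Set $f'=f-f\mathbf 1_{\cC_r\setminus A}$, and define $a$ by
$$
\int_0^ta\,ds=-I_t[\xi,f-f'].
$$
The function $a$ is bounded by \eqref{fo:interval} and takes values in $H$. By Lemma \ref{le:impulse}, $\|a\|_{L^1}\le C\eta$. Here and below $C$ does not depend on $\eta$. The path $(g,\xi)$ solves the forced problem with datum $f'$, and by Proposition \ref{pr:unique} it is the only solution.

Write $a(t)=-\sum_i\alpha_i(t)\omega(p_i)$ as in Step 1. Let $u$ be one plus the maximal speed of the points of $g(t)B$ on $[0,T]$, and let $\Lambda=4u$. For a given $\eps$, prescribe a jump $-\eps\Lambda\omega(p_i)$ each time $\int_0^t\alpha_i\,ds$ reaches a new positive multiple of $\eps\Lambda$. Move the jump times by at most $\eps$ so that they are distinct and lie in $(0,T)$. As $\eps\to0$, these jumps satisfy the conditions stated before the theorem.

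Prescribed jumps of $\xi$ preserve the Liouville measure. By Proposition \ref{pr:finite}, almost every initial state therefore generates a forced motion. Using the random data of Section \ref{se:general}, we can select forced motions satisfying \eqref{fo:initial} with $f'$ in place of $f$. They converge uniformly to $(g,\xi)$. In particular, for small $\eps$ all points of the body have speed less than $u$.

\emph{Step 3: removal of the force.} Consider a prescribed jump at time $s$, associated with the point $p_i$. Let $x_s=g^\eps(s)p_i$, let $N$ be the outward normal at $x_s$, and let $\bar\xi$ be the average of $\xi^\eps(s-)$ and $\xi^\eps(s)$. Add a particle of mass $\eps$ which is at $x_s$ at time $s$, and whose velocities before and after $s$ are
$$
\big(\langle\omega(p_i),\bar\xi\rangle-\Lambda/2\big)N\qquad\text{and}\qquad\big(\langle\omega(p_i),\bar\xi\rangle+\Lambda/2\big)N.
$$
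By \eqref{fo:mid}, this is an elastic collision with impulse $\Lambda$, and it produces exactly the prescribed jump.

For $t\ne s$, the new particle satisfies $(x(t)-x_s)\cdot N>u|t-s|$. By convexity, the body lies in $\{(x-x_s)\cdot N\le0\}$ at time $s$, and hence in $\{(x-x_s)\cdot N\le u|t-s|\}$ at time $t$. The particle thus has no other contact during $[0,T]$. Adding one such particle for every jump gives an unforced motion with the same trajectory of the body.

The added particles have speed at most $3u$ and total mass at most $\Lambda^{-1}\sum_i\|\alpha_i\|_{L^1}\le C\eta$. Therefore $\limsup_{\eps\to0}\dd(\mu^\eps_0,f)\le C\eta$. Letting $\eta\to0$ along a diagonal sequence completes the proof.
\end{proof}

\section{An Example: A Cylinder under a Constant Force}\label{se:example}

Let $d\le3$, and let $B$ be a right circular cylinder of mass $M$, constrained to move along its axis under a constant force $E>0$. Let $f=\rho e^{-\beta|v|^2}$ outside $B$. Assumptions (A1)--(A3) hold, with $\Sigma$ the union of the two rims. If $V$ is the velocity of the cylinder and $S^\pm(t)$ are its front and rear faces, then \eqref{fo:kinetic} reads
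$$
M\dot V=E-2\int_{S^+(t)}\int_{v_1<V}(v_1-V)^2f_t\,dv\,dS+2\int_{S^-(t)}\int_{v_1>V}(v_1-V)^2f_t\,dv\,dS.
$$
A particle which hits a face has had all its earlier collisions on that face. Indeed, traced backward, it never returns to the tube swept by the cylinder once it has left it. The equation therefore does not depend on the length of the cylinder, and it is the equation of \cite{CMP} for a disk.

Let $V_\infty$ be the constant velocity at which the drag equals $E$. The main result of \cite{CMP} gives the following. If $V_\infty-V(0)$ is positive and small enough, there are $c_1,c_2,\bar t>0$ such that every global solution satisfies
$$
c_1t^{-d-2}\le V_\infty-V(t)\le c_2t^{-d-2},\qquad t\ge\bar t.
$$
Combining this with Corollary \ref{co:random}, for $\delta$ small in terms of $T$, we obtain the same law for the mechanical system.

\begin{corollary}
For such an initial velocity, let $V^\eps$ be the velocity of the cylinder in the particle system with the random data of Section \ref{se:general}. For every $T>\bar t$ there is $c>0$ such that, for all small $\eps$, with probability at least $1-e^{-c/\eps}$,
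$$
\tfrac12c_1t^{-d-2}\le V_\infty-V^\eps(t)\le2c_2t^{-d-2}\qquad\text{for all }t\in[\bar t,T].
$$
\end{corollary}

\section{One Particle outside a Moving Body}\label{se:particle}

In this section the trajectory of the body is given. We use only the definitions of Sections 1 and \ref{se:prelim}.

\subsection{The total impulse}
The constant in the first lemma depends neither on the number of collisions nor on any modulus of continuity of $\xi$.

\begin{lemma}\label{le:impulse}
Let $\dot g=g\xi$ with $\|\xi\|\le K$ on an interval of length at most $T$. Consider a particle with initial velocity $v_0$ which moves freely, except for finitely many jumps $v'=v+\lambda_jR_gn(y_j)$ at points $gy_j$, $y_j\in\partial B\setminus\Sigma$. Assume that $\lambda_j>0$ and $\big||v'|^2-|v|^2\big|\le2\lambda_jK\|\omega(y_j)\|$. Then
$$
\sup_t|v(t)|\le C(1+|v_0|),\qquad \sum_j\lambda_j\le C(1+|v_0|^2),
$$
where $C$ depends only on $K$, $T$ and the body.
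\end{lemma}

\begin{proof}
We may assume that the interval starts at $0$. Since $\partial B$ is locally a Lipschitz graph, near each of its points there is a constant vector whose scalar product with $n$ is at least $1$. A partition of unity gives $\nu\in C_c^\infty(\RR^d;\RR^d)$ with $\nu\cdot n\ge1$ on $\partial B\setminus\Sigma$. Set
$$
q(t)=v(t)\cdot R_{g(t)}\,\nu\big(g(t)^{-1}x(t)\big).
$$
Then $|q|\le C|v|$, and $q$ increases by at least $\lambda_j$ at the $j$-th jump. Between jumps $|\dot q|\le C(1+|v|^2)$, because $\nu$ has compact support and $\|\xi\|\le K$. With $Y(t)=\sup_{s\le t}|v(s)|$, we obtain
$$
\sum_{t_j\le t}\lambda_j\le CY(t)+C\int_0^t(1+Y(s)^2)\,ds,\qquad Y(t)^2\le|v_0|^2+C\sum_{t_j\le t}\lambda_j.
$$
Insert the first inequality in the second, and use $CY\le\frac12Y^2+\frac12C^2$. Gronwall's inequality gives the bound on $Y$. The first inequality then gives the bound on the impulses.
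\end{proof}

The hypotheses are invariant under time reversal, so the lemma also applies backward in time.

\subsection{The flux measure}
Fix a path on $[0,T]$. On $\Gamma=[0,T]\times\partial B\times\RR^d$, consider the measure
$$
d\sigma=|w(g(t),\xi(t),y,v)|\,dt\,dS(y)\,dv,
$$
which is finite on sets of bounded $v$. Let $\Gamma_-=\{w>0\}$. For a regular state $z$, let $c_j(z)=(t_j,y_j,v(t_j-))\in\Gamma_-$ be its $j$-th collision, if there is one.

\begin{lemma}\label{le:flux}
Almost every $z\in(\RR^d\setminus B)\times\RR^d$ is regular, and $\sigma$-almost every point of $\Gamma_-$ equals $c_j(z)$ for exactly one pair $(j,z)$. For measurable $f\ge0$, set $f^-(c_j(z))=f(z)$. Then
\begin{equation}\label{fo:flux}
\int f(z)\sum_jh(c_j(z))\,dz=\int_{\Gamma_-}h\,f^-\,d\sigma
\end{equation}
for all measurable $h\ge0$. For each $t$, almost no state collides at time $t$, and $\Phi_t$ preserves Lebesgue measure. Finally, \eqref{fo:interval} holds for $f\in\cD$.
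\end{lemma}

\begin{proof}
Identify $(x,v)$ with the line $t\mapsto x+tv$. The locally Lipschitz map
$$
\ell(t,y,v)=(g(t)y-tv,\,v)
$$
sends a point of $\Gamma$ to the line through it. Its Jacobian is $|w|$. By the area formula, for Borel sets $E\subset\Gamma$,
\begin{equation}\label{fo:area}
\sigma(E)=\int_{\RR^{2d}}\#\big(E\cap\ell^{-1}(z)\big)\,dz.
\end{equation}
Call a line $z$ \emph{bad} if $\ell^{-1}(z)$ is infinite, or contains a point with $t\in D\cup\{0,T\}$, $y\in\Sigma$ or $w=0$. By \eqref{fo:area}, the bad lines form a null set, and the points of $\Gamma$ on them form a $\sigma$-null set. Every other line crosses the surface of the body transversally at each contact.

For fixed $(t,y)$, the reflection is an affine isometry in $v$ which changes $w$ into $-w$. It therefore preserves $\sigma$. Passing from a contact to the next one on the same line is injective and leaves $\ell$ unchanged, so it preserves $\sigma$ by \eqref{fo:area}. The composition $S$ of these two maps sends a collision to the next collision. It is a partially defined Borel injection of $\Gamma_-$ which preserves $\sigma$. By induction, the forward and backward $S$-orbits of almost every point meet no bad line.

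Almost all these orbits are finite. Indeed, let $E_m$ be the set of points whose forward orbit is infinite and has all speeds at most $m$. Then $\sigma(E_m)<\infty$ and $S(E_m)\subset E_m$, so
$$
\int_{E_m}t\circ S\,d\sigma=\int_{S(E_m)}t\,d\sigma\le\int_{E_m}t\,d\sigma.
$$
Since $t\circ S>t$, we get $\sigma(E_m)=0$. By Lemma \ref{le:impulse}, applied to finite parts of the orbit, every point with an infinite forward orbit belongs to some $E_m$. Backward orbits are treated in the same way, with $T-t$ in place of $t$. Hence almost every point of $\Gamma_-$ lies on a regular trajectory. This trajectory is unique, because its past can be reconstructed from that point.

The first contact map is a right inverse of $\ell$, so by \eqref{fo:area} it carries Lebesgue measure to $\sigma$ restricted to its image. It follows that almost every $z$ is regular. The maps $c_j=S^{j-1}c_1$ preserve measure in the same sense, and their images partition $\Gamma_-$ up to a null set. This proves \eqref{fo:flux}. It also shows that almost no state collides at a given time.

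Away from such states $\Phi_t$ is injective. On the set of states with exactly $j\ge1$ collisions before $t$, it is obtained by applying $c_j$, the reflection, $\ell$, and the shear $(x,v)\mapsto(x+tv,v)$. Each of these steps preserves measure. For $j=0$, $\Phi_t$ is the shear itself.

If $f\in\cD$, the speed bound of Lemma \ref{le:impulse} gives $f^-\le Ce^{-|v|^2/C}$. Taking $h=(1+2w)\mathbf 1_{\{t\in J\}}$ in \eqref{fo:flux} yields \eqref{fo:interval}.
\end{proof}

The function $f^-$ is the incoming boundary value of $f_t$ used in \eqref{fo:kinetic}. Applying \eqref{fo:flux} to the components of $2w\,\omega(y)$, restricted to times at most $t$, gives $I_t[\xi,f]=-\int_0^tF\,ds$.

\subsection{Stability of regular trajectories}

\begin{lemma}\label{le:stability}
Let $z$ be regular for a path $(g,\xi)$. Let $(g^k,\xi^k)$ be paths with continuous velocities, or trajectories of the body in motions, possibly forced. Assume that $g^k\to g$ uniformly and that \eqref{fo:local} holds. Let $z_k\to z$ be initial states of test particles in the first case, and of gas particles in the second.

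Then, for large $k$, the particle starting at $z_k$ has the same number of contacts as the one starting at $z$. Their times, points, velocities and impulses converge, and so does the state of the particle at every time other than the $t_j(z)$. In the first case, $z_k$ is regular for large $k$.
\end{lemma}

\begin{proof}
Consider a compact time interval on which the limiting particle has no collision. It stays at a positive distance from the body there. If the states converge at the beginning of the interval, then for large $k$ there is no contact, and the states converge throughout. It thus suffices to continue the convergence through one collision $(t_1,y_1,v_1)$, and to argue by induction.

Let $w_1>0$ be the speed of approach at this collision. Let $\phi$ be the signed distance to $\partial B$, which is $C^2$ near $y_1$, and extend $w$ by setting $n=\nabla\phi$. With $y^k(s)=g^k(s)^{-1}x^k(s)$, we have, near $y_1$ and for almost every $s$,
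$$
\frac d{ds}\phi(y^k(s))=-w\big(g^k(s),\xi^k(s),y^k(s),v^k(s)\big).
$$
For every small $h'>0$, the limiting incoming line is outside the body up to time $t_1-h'$, and in its interior at time $t_1+h'$. The $k$-th particle therefore has its next contact at a time $t^k_1\to t_1$ and at a point $y_1^k\to y_1$.

Since $t_1\notin D$, \eqref{fo:local} shows that both one-sided values of $\xi^k$ at $t_1^k$ converge to $\xi(t_1)$. By \eqref{fo:mid}, or by the reflection law for test particles, the impulse converges to $2w_1$. The outgoing velocity thus converges to the limiting one, for which $w=-w_1$.

Using \eqref{fo:local} again, we find $h>0$ such that, for large $k$, the derivative of $\phi(y^k)$ along the outgoing line is at least $w_1/2$ on $(t_1^k,t_1+h]$. There is no further contact in this interval, and the states converge at time $t_1+h$.
\end{proof}

\section{Appendix: The Dynamics of the Finite System}

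The following fact is classical for billiards, see \cite{Alexander,CFS}. We write $dg$ for the Riemannian volume on $G$.

\begin{proposition}\label{pr:finite}
Fix $\eps>0$ and the number $N$ of particles. Almost every initial state, for the Liouville measure $dg\,d\xi\prod_idx_i\,dv_i$, generates a motion on $[0,\infty)$. For each $t$, almost no initial state has a contact at time $t$, and the evolution up to time $t$ preserves this measure.
\end{proposition}

\begin{proof}
Give $G\times\RR^{Nd}$ the metric $\|\xi\|^2+\eps\sum_i|v_i|^2$. The flow of \eqref{fo:free}, with collisions ignored, is Hamiltonian and is complete by (A2). The rule \eqref{fo:collision} is the orthogonal reflection of the velocity in the face $\{x_i\in g\,\partial B\}$, whose normal is proportional to $(-\omega(y),R_gn(y)/\eps)$.

Let $\Gamma$ be the set of pairs formed by a time in $[0,T]$ and a state on one of these faces. Let $\ell$ carry such a state back to time $0$ by the flow without collisions. Since this flow preserves volume, the Jacobian of $\ell$ is the absolute value of the normal velocity. Thus \eqref{fo:area} holds for the corresponding flux measure, and this measure is invariant under the reflection. Grazing contacts, contacts with $y\in\Sigma$ and simultaneous contacts have zero flux.

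By conservation of energy and (A2), an orbit through a bounded set stays in a bounded set during $[0,T]$, and bounded sets have finite flux. The proof of Lemma \ref{le:flux} now applies, with this bound in place of Lemma \ref{le:impulse} and the flow without collisions in place of the shear. We conclude by letting $T$ run through the integers.
\end{proof}

\end{document}
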